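\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\expo}{{\sf Exp}}
\DeclareMathOperator{\tr}{tr}

\title{On minimax optimal designs for regression\\ with one-sided errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regression with one-sided errors there is no Fisher information, and designs have so far been chosen by optimizing a lower bound on the risk. This article optimizes the risk itself. For linear models with exponential errors, we prove a matrix Hellinger information inequality with constant one, valid for every design and sample size, and we determine its cases of equality. It gives an exact counterpart of the Kiefer--Wolfowitz theorem. With $d$ parameters and $n$ runs, the minimax prediction risk is at least $d^2/n^2$, with equality if and only if the runs are split evenly over $d$ points that form a classical D-optimal design. The same designs minimize the generalized variance. This solves the D- and G-optimal design problems for polynomial regression of every degree. It also shows that Hadamard designs strictly outperform full factorials, although the Hellinger criterion ranks them the other way. The optimal prediction risk carries over, asymptotically, to general error densities with a jump at the boundary.

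\smallskip
\emph{Keywords and phrases:} de la Garza phenomenon; equivalence theorem; Hellinger information; non-regular model; Pitman estimator.
\end{abstract}

\section{Introduction}
\label{S:intro}

The theory of optimal design rests on an exact link between a design and the precision of the best estimator. \citet{kw1960} used this link to show that minimizing the generalized variance is equivalent to minimizing the largest prediction variance; \citet{guest1958} and \citet{hoel1958} solved these two problems for polynomials; and \citet{garza1954}, \citet{yang2010}, and \citet{dette2011} showed that designs with a minimal number of support points often suffice. The link is supplied by the Fisher information, so it is lost in the non-regular regression model of \citet{smith1994},
\[ y = x^\top\theta + \eps, \qquad \eps \geq 0, \]
where the regression function is the lower boundary of the response. The case in which the error density jumps at the boundary arises in models for auctions and job search \citep{hirano2003,chern2004}.

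\citet{lin2019} initiated the study of designs for such models. They defined a directional Hellinger information, bounded the local minimax risk from below in terms of it, and proposed designs that make the bound as small as possible. They also pointed out what was missing. No estimator was known to attain the bound, so a design that optimizes it was not guaranteed to optimize any risk. It was unclear whether criteria such as D- and A-optimality retain a meaning. Finally, their examples suggested a de la Garza phenomenon, which they left for future work.

The literature on non-regular estimation does not answer these questions. Sharp variance bounds are known in scalar problems, such as the shifted exponential \citep{kiefer1952,akahira1995}. Bayes estimators are asymptotically efficient when the density has a jump \citep{ih1981,hirano2003,chern2004}, but their limiting risk is a functional of a Poisson process with no known closed form for a general design. Recent finite-sample work gives rates in $n$ and $d$, up to constants or logarithms \citep{yi2024,cv2025,cs2026}. Reasonable designs typically differ only by constant factors, so rates cannot identify an optimal one. To our knowledge, no design has been proved to minimize the actual risk in this model, even for quadratic regression.

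Our starting point is a substitute for the score function. When the errors are exponential, the cumulative hazard of each error, computed conditionally on the residuals, satisfies the same covariance identity as a score (Proposition~\ref{prop:score}). If $\Gamma$ is the covariance matrix of the minimax estimator, this identity gives
\[ \tr\,(U^\top\Gamma^{-1}U)^{1/2} \leq \sum_{i=1}^n \|U^\top x_i\| \qquad \text{for every matrix $U$}. \]
When $U$ has one column, the right-hand side is the Hellinger information of \citet{lin2019}. When $U$ has full rank, the inequality also accounts for the cost of estimating all directions at once, and it can be attained. It therefore identifies optimal designs without our having to compute $\Gamma$ for their competitors. The results concern regularity index $\alpha=1$, that is, densities with jumps. The D- and G-optimal designs are determined whenever some classical D-optimal design has exactly $d$ support points.

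Section~\ref{S:review} collects the classical facts that we use. The information inequality, Theorem~\ref{thm:bound}, is presented in Section~\ref{S:info}. Section~\ref{S:design} gives the equivalence theorem, Theorem~\ref{thm:equiv}, and the extension to other error distributions and to nonlinear models. Section~\ref{S:special} solves several specific design problems and gives two counterexamples, one to the de la Garza phenomenon and one showing that sequential designs can do better. Section~\ref{S:discuss} concludes, and the appendices contain the proofs.

\section{Review of classical designs and equivariant estimation}
\label{S:review}

Let $\Z$ be a compact design space and $f:\Z\to\RR^d$ a continuous map whose values span $\RR^d$. Points with the same value of $f$ are identified. A design $\xi=\{(w_j,z_j)\}$ is a finitely supported probability measure on $\Z$, with moment matrix $M(\xi)=\sum_j w_jf(z_j)f(z_j)^\top$. We call $\xi$ \emph{classically D-optimal} if it maximizes $\det M(\xi)$. All such designs have the same moment matrix $M_\star$, and \citet{kw1960} proved that
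\begin{equation}
\label{eq:kw}
\max_{z\in\Z} f(z)^\top M_\star^{-1}f(z)=d.
\end{equation}

Until Section~\ref{SS:general}, the model is
\begin{equation}
\label{eq:model}
Y_i=x_i^\top\theta+\eps_i, \qquad i=1,\ldots,n, \qquad \theta\in\RR^d,
\end{equation}
where the $\eps_i$ are independent $\expo(1)$ variables, and $\expo(w)$ is the exponential distribution with rate $w$. The matrix $X$ with rows $x_i^\top$ has rank $d$. Zero rows carry no information and are deleted. With $s=\sum_i x_i$, the estimator of \citet{pitman1939} is the mean $T(y)$ of the probability density
\begin{equation}
\label{eq:post}
\pi_y(\vartheta)\propto e^{s^\top\vartheta}\,1\{X\vartheta\leq y\},
\end{equation}
where vector inequalities are read coordinatewise. It is equivariant, meaning that $T(y+Xu)=T(y)+u$, so its error $T(Y)-\theta$ equals $T(\eps)$. We abbreviate $T(\eps)$ to $T$ and set
\[ \Gamma=E(TT^\top). \]
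The following facts are classical; the minimax argument goes back to \citet{gs1951}.

\begin{prop}
\label{prop:pitman}
The matrix $\Gamma$ is finite and positive definite. The mean square error matrix of any equivariant estimator is at least $\Gamma$ in the Loewner order. For every $q\times d$ matrix $D$,
\[ \inf_S\sup_\theta E_\theta\|S-D\theta\|^2=\tr(D\Gamma D^\top), \]
where the infimum is over all estimators and is attained by $DT(Y)$.
\end{prop}

\begin{proof}
See Appendix~\ref{SS:prelim}.
\end{proof}

Two elementary properties will be used often. First, rows that are positive multiples of each other can be \emph{merged}, that is, replaced by their sum, without changing $\Gamma$. Indeed, if these rows are $c_ix$ and $c=\sum_i c_i$, then \eqref{eq:post} involves their responses only through $c\min_i(Y_i/c_i)$, which is $cx^\top\theta$ plus an $\expo(1)$ error. Second, if $n=d$, then $T(Y)=X^{-1}(Y-\one)$ and $\Gamma=(X^\top X)^{-1}$.

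\section{Information in models with one-sided errors}
\label{S:info}

\subsection{Definition and basic properties}

In model \eqref{eq:model}, the Hellinger information of \citet{lin2019} in the direction $u$ is $\sum_i|x_i^\top u|$. We allow the direction to be a matrix.

\begin{defn}
For a matrix $U$ with $d$ rows, the \emph{matrix Hellinger information} is
\[ \J_n(U)=\sum_{i=1}^n\|U^\top x_i\|, \]
where $\|\cdot\|$ is the Euclidean norm.
\end{defn}

To connect $\J_n$ with $\Gamma$, we need something to play the part of the score. Let $\A$ be the $\sigma$-field generated by the least squares residuals, which do not depend on $\theta$. Define
\begin{equation}
\label{eq:eta}
G_i(t)=P(\eps_i\geq t\mid\A), \qquad \eta_i=-\log G_i(\eps_i).
\end{equation}
The conditional distribution of $\eps_i$ is continuous (Lemma~\ref{lem:structure}). Hence $\eta_i\sim\expo(1)$ given $\A$, and in particular $\eta_i$ has variance one whatever the design.

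\begin{prop}
\label{prop:score}
For every design, $\sum_{i=1}^n E(T\eta_i)\,x_i^\top=I_d$.
\end{prop}

\begin{proof}
See Appendix~\ref{SS:score}.
\end{proof}

In a regular linear model with error density $p$, the same identity holds with the scores $-p'(\eps_i)/p(\eps_i)$ in place of the $\eta_i$, and it leads to the Cram\'er--Rao bound. Those scores are independent, so their variances add. The $\eta_i$ can be perfectly correlated, and then their standard deviations add.

\subsection{A sharp information inequality}

For a matrix $B$ with singular values $\sigma_j(B)$, write $\|B\|_{(r)}=\{\sum_j\sigma_j(B)^r\}^{1/r}$. Thus $\|B\|_{(1)}=\tr(B^\top B)^{1/2}$ is the trace norm.

\begin{thm}
\label{thm:bound}
In model \eqref{eq:model}, for every design and every matrix $U$ with $d$ rows,
\begin{equation}
\label{eq:main}
\|\Gamma^{-1/2}U\|_{(1)}\leq\J_n(U).
\end{equation}
If $U$ is square and invertible, then equality holds if and only if there is an orthonormal basis of $\RR^d$ such that each $U^\top x_i$ is a positive multiple of one of its members. Moreover, for every $q\times d$ matrix $D$,
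\begin{equation}
\label{eq:minimax}
\inf_S\sup_\theta E_\theta\|S-D\theta\|^2\geq\sup_{U\neq0}\frac{\|DU\|_{(2/3)}^2}{\J_n(U)^2}.
\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{SS:thm1}.
\end{proof}

If $U$ is restricted to one column, the right-hand side of \eqref{eq:minimax} is the expression in Theorem~1 of \citet{lin2019}. There it is multiplied by a small constant and bounds a local risk for large $n$. Here the constant is one and $n$ is arbitrary; a local version appears in Theorem~\ref{thm:general}. Allowing several columns can raise the bound by a factor of order $d^2$, as Section~\ref{SS:cube} shows.

The same proof limits how much can be gained over least squares, whose covariance matrix is $(X^\top X)^{-1}$.

\begin{cor}
\label{cor:ls}
For every design, $\tr\{(X^\top X)^{-1}\Gamma^{-1}\}\leq n$. Equality holds if $X$ has exactly $d$ distinct rows.
\end{cor}

\begin{proof}
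See Appendix~\ref{SS:thm1}.
\end{proof}

\subsection{Technical remarks}

\begin{remark}
Given $\A$, the covariance of $\eps_i$ and $\eta_i$ is $-\int G_i\log G_i$, the cumulative residual entropy of \citet{rao2004}. For a scalar random variable, this covariance representation and the resulting bound by the standard deviation are known \citep{asadi2017,toomaj2017}. The new step is Proposition~\ref{prop:score}. Its trace says that these $n$ entropies have expectations summing to $d$, as leverages do in least squares.
\end{remark}

\begin{remark}
Corollary~\ref{cor:ls} has the same form as the inequality of \citet{gill2000} in quantum state estimation. Both give a total budget of precision that must be shared among the directions. The proofs are unrelated.
\end{remark}

\section{Optimal designs for the minimax risk}
\label{S:design}

\subsection{Definition}

Now let $x_i=f(z_i)$. For a design $\xi=\{(w_j,z_j)\}$ with $M(\xi)$ non-singular, let $\Gamma(\xi)$ be the matrix $\Gamma$ for the rows $w_jf(z_j)^\top$. For any design, set $\J_\xi(U)=\sum_jw_j\|U^\top f(z_j)\|$. By merging and rescaling, an experiment with $nw_j$ runs at $z_j$ has
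\[ \Gamma=n^{-2}\,\Gamma(\xi). \]
This holds exactly, for every $n$ such that the $nw_j$ are integers. By Proposition~\ref{prop:pitman}, $\Gamma(\xi)$ gives the minimax risk under every quadratic loss, so the usual criteria can be applied to it.

\begin{defn}
\label{def:opt}
A design is \emph{D-}, \emph{G-}, \emph{A-}, or \emph{E-optimal for the risk} if, among all non-singular designs, it minimizes, respectively,
\[ \det\Gamma(\xi), \qquad \max_{z\in\Z}f(z)^\top\Gamma(\xi)f(z), \qquad \tr\Gamma(\xi), \qquad \lambda_{\max}\{\Gamma(\xi)\}. \]
\end{defn}

Up to powers of $n$, the first is the smallest generalized variance of an equivariant estimator. The other three are minimax risks over all estimators.

\subsection{An equivalence theorem}

Call a set of $d$ points of $\Z$ a \emph{D-basis} if the uniform distribution on it is classically D-optimal.

\begin{thm}
\label{thm:equiv}
Let $\xi$ be a non-singular design, and let $\gamma_1,\ldots,\gamma_d$ be the eigenvalues of $d\,M_\star\Gamma(\xi)$. Then
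\begin{equation}
\label{eq:budget}
\sum_{j=1}^d\gamma_j^{-1/2}\leq1.
\end{equation}
Equality holds if and only if the support of $\xi$ is a D-basis, and then $\gamma_j=w_j^{-2}$ up to order. Consequently,
\[ \det\Gamma(\xi)\geq\frac{d^d}{\det M_\star}, \qquad \max_{z\in\Z}f(z)^\top\Gamma(\xi)f(z)\geq\tr\{M_\star\Gamma(\xi)\}\geq d^2, \]
and the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\det\Gamma(\xi)=d^d/\det M_\star$;
\item[{\rm(b)}] $\max_z f(z)^\top\Gamma(\xi)f(z)=d^2$;
\item[{\rm(c)}] $\tr\{M_\star\Gamma(\xi)\}=d^2$;
\item[{\rm(d)}] $\xi$ is the uniform distribution on a D-basis.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{SS:thm2}.
\end{proof}

So the classical bound $d/n$ on the largest prediction variance becomes $d^2/n^2$. In the regular case, all designs with moment matrix $M_\star$ are equally good, and minimal support is only a convenience. Here minimal support is necessary for attaining the bound.

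The theorem also gives a complete class. Fix a D-basis. Given any $\xi$, put weights proportional to $\gamma_j^{-1/2}$ on that basis. By \eqref{eq:budget}, the new design has eigenvalues $w_j^{-2}\leq\gamma_j$. Designs on a single D-basis therefore suffice for every criterion that is a non-decreasing function of the eigenvalues of $M_\star\Gamma(\xi)$. No convexity is needed.

\subsection{General error distributions}
\label{SS:general}

For large $n$, only the jumps of the error density matter. Consider
\[ Y_i=g(z_i,\theta)+\eps_i, \qquad g(z,\theta_0+h)=g(z,\theta_0)+f(z)^\top h+o(\|h\|) \quad\text{uniformly in $z$}, \]
where $\theta_0$ is an interior point of the parameter space. The errors are independent with density $p$ on $[0,\omega]$, or on $[0,\infty)$ if $\omega=\infty$. Assume that $p^{1/2}$ is absolutely continuous on compact subsets of this interval and has a square-integrable derivative on the whole interval. Let $\lambda=p(0)>0$ and $\lambda'=p(\omega)\geq0$, with $\lambda'=0$ if $\omega=\infty$, and put
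\[ \kappa^2=\lambda^2+\lambda'^2+(\pi^2/3-2)\,\lambda\lambda'. \]

\begin{thm}
\label{thm:general}
{\rm(a)} Let $\xi_n$ be any sequence of $n$-run designs, and let $J>0$ satisfy $\limsup_n\J_{\xi_n}(U)\leq J$. Then, for every $D$,
\[ \lim_{R\to\infty}\liminf_{n\to\infty}\ \inf_S\sup_{\|\theta-\theta_0\|\leq R/n}n^2E_\theta\|S-D\theta\|^2\geq\frac{\|DU\|_{(2/3)}^2}{\kappa^2J^2}. \]
{\rm(b)} Suppose that $E\eps_1^2<\infty$. Let $\xi$ be a non-singular design with $d$ support points, and take $n_j$ runs at $z_j$, where $n_j/n\to w_j$. Then there are estimators $S_n$ with
\[ n^2E_\theta(S_n-\theta)(S_n-\theta)^\top\to\frac{\Gamma(\xi)}{\lambda^2+\lambda'^2}, \]
uniformly over $\|\theta-\theta_0\|\leq R/n$ for each $R$. If $g(z,\theta)=f(z)^\top\theta$, then $S_n$ does not involve $\theta_0$ and the convergence is uniform over $\RR^d$.
\end{thm}

\begin{proof}
See Appendix~\ref{SS:thm3}.
\end{proof}

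When $\lambda'=0$, the constants in the two parts agree. Taking $D=M_\star^{1/2}$, $U=M_\star^{-1/2}$, and $J=d^{1/2}$, and bounding a maximum over $z$ from below by an average, gives the following.

\begin{cor}
\label{cor:general}
Suppose that $g$ is linear in $\theta$, that $E\eps_1^2<\infty$, and that a D-basis exists. Let $V_n$ be the infimum of $\sup_{\theta,z}E_\theta\{f(z)^\top(S-\theta)\}^2$ over all $n$-run designs and all estimators. Then
\[ \frac{d^2}{\kappa^2}\leq\liminf_n n^2V_n\leq\limsup_n n^2V_n\leq\frac{d^2}{\lambda^2+\lambda'^2}. \]
If $\lambda'=0$, then $n^2V_n\to d^2/\lambda^2$, and equal replication of a D-basis attains this limit.
\end{cor}

With two jumps, as for uniform errors, the bounds differ by a factor of at most $\pi^2/6$ in every dimension.

\section{Optimal designs for some regression models}
\label{S:special}

Throughout this section the errors are $\expo(1)$.

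\subsection{Polynomial models}

Let $f(z)=(1,z,\ldots,z^k)^\top$ on $[-A,A]$, with $k\geq1$, and let $P_k$ be the Legendre polynomial of degree $k$.

\begin{prop}
\label{prop:poly}
For every $k$, there is a unique design that is D-optimal for the risk and a unique design that is G-optimal for the risk. Both put weight $1/(k+1)$ on each point $At$, where $t$ runs over the zeros of $(1-t^2)P_k'(t)$. If $k+1$ divides $n$, then
\[ \min_{z_1,\ldots,z_n}\ \inf_S\ \sup_{\theta,\ |z|\leq A}E_\theta\{f(z)^\top(S-\theta)\}^2=\frac{(k+1)^2}{n^2}. \]
\end{prop}

\begin{proof}
This is the unique classical D-optimal design \citep{guest1958,hoel1958,puk1993}, and it has $d=k+1$ points. Apply Theorem~\ref{thm:equiv} and Proposition~\ref{prop:pitman}. Singular designs have infinite risk.
\end{proof}

The optimal estimator is simple. Take the smallest response at each design point, subtract $(k+1)/n$, and interpolate. For quadratic regression, the design has equal weights on $-A$, $0$, and $A$.

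\subsection{First-order model on the cube}
\label{SS:cube}

Let $f(z)=(1,z^\top)^\top$ on $[-1,1]^{d-1}$. A \emph{Hadamard design} is uniform on $d$ points whose regression vectors are the rows of a Hadamard matrix, as in \citet{pb1946}.

\begin{prop}
\label{prop:cube}
Every non-singular design has $\tr\Gamma(\xi)\geq d^2$. If a Hadamard matrix of order $d$ exists, then the Hadamard designs have $\Gamma(\xi)=dI_d$, and they are the only optimal designs for each of the four criteria in Definition~\ref{def:opt}.
\end{prop}

\begin{proof}
Here $M_\star=I_d$, so the D-bases are the supports of the Hadamard designs. Theorem~\ref{thm:equiv} covers D, G, and A. For E, note that $\lambda_{\max}\{\Gamma(\xi)\}\leq d$ implies $\tr\Gamma(\xi)\leq d^2$.
\end{proof}

For $d=2$, this proves that the two-point design of \citet{lin2019} on $[-1,1]$ minimizes the total mean square error, which is the risk that motivated their criterion. For Hadamard orders $d\geq4$, the criterion and the risk disagree. The Hellinger criterion is $\min_{\|u\|=1}\J_\xi(u)$. It equals $d^{-1/2}$ for a Hadamard design. For the full two-level factorial it equals $2^{-1/2}$, the best constant in Khinchin's inequality \citep{szarek1976}. Hence \emph{no Hellinger optimal design minimizes the risk}. For the full factorial, the one-column version of \eqref{eq:minimax} gives $2/n^2$, while the actual minimax risk exceeds $d^2/n^2$.

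\subsection{First-order model on the ball}

Let $f(z)=z$ on the unit ball of $\RR^d$. Here we can describe everything that is achievable, and the de la Garza phenomenon holds in the Loewner order.

\begin{prop}
\label{prop:ball}
For a positive definite matrix $C$, there is a design with $\Gamma(\xi)\leq C$ if and only if $\tr C^{-1/2}\leq1$. The design can be taken to be supported on $d$ orthonormal vectors. For every invertible $D$,
\[ \min_\xi\tr\{D\Gamma(\xi)D^\top\}=\|D\|_{(2/3)}^2, \]
and the minimum is attained by weights proportional to $\sigma_j(D)^{2/3}$ on the right singular vectors of $D$.
\end{prop}

\begin{proof}
Since $\J_\xi(I_d)\leq1$, necessity and the lower bound follow from Theorem~\ref{thm:bound}. Weights $w_j$ on orthonormal vectors $u_j$ give $\Gamma(\xi)=\sum_jw_j^{-2}u_ju_j^\top$. For sufficiency, take the eigenvectors of $C$, with weights proportional to the corresponding eigenvalues of $C^{-1/2}$. The last claim follows by substitution.
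\end{proof}

\subsection{Two counterexamples}

For polynomial regression with regular errors, every design is dominated by one with $d$ support points. With one-sided errors, $d$ points suffice for the criteria covered by Theorem~\ref{thm:equiv}, but domination fails already for the straight line.

\begin{prop}
\label{prop:garza}
Let $f(z)=(1,z)^\top$ on $[-1,1]$, and let $\xi$ have weights $\frac25,\frac15,\frac25$ on $-1,0,1$. No two-point design $\xi'$ satisfies $\Gamma(\xi')\leq\Gamma(\xi)$.
\end{prop}

\begin{proof}
See Appendix~\ref{SS:garza}.
\end{proof}

Our bounds concern designs that are fixed in advance, and this assumption is needed. On the unit ball, every fixed $n$-run design has minimax risk at least $d^3/n^2$ for the loss $\|S-\theta\|^2$.

\begin{prop}
\label{prop:seq}
For some $d$ and $n$, there are a two-stage design on the unit ball, always using at most $n$ runs, and an estimator $S$ such that $\sup_\theta E_\theta\|S-\theta\|^2<d^3/n^2$. The same relative improvement is available at every multiple of $n$.
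\end{prop}

\begin{proof}
See Appendix~\ref{SS:seq}.
\end{proof}

\section{Conclusion}
\label{S:discuss}

For regression with exponential errors, designs can be optimized for the minimax risk itself, in finite samples. The conditional cumulative hazard replaces the score, and it turns the Hellinger bound into a matrix inequality that can be attained. When a D-basis exists, the resulting D- and G-optimal designs are exactly the classical ones with minimal support. The same designs are asymptotically G-optimal for other error densities with a single jump at the boundary.

Several problems are not solved here. When no D-basis exists, the bounds of Theorem~\ref{thm:equiv} are not attained, and we do not know the optimal designs. Theorem~\ref{thm:equiv} does not determine the A- or E-optimal designs for the coefficients of a general polynomial. For densities with two jumps, the gap in Corollary~\ref{cor:general} remains. Finally, the proof of Proposition~\ref{prop:score} uses the lack of memory of the exponential distribution, so the regularity indices $\alpha\in(1,2)$ considered by \citet{lin2019} will need a different argument.

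\appendix

\section{Proofs of theorems}

\subsection{Two lemmas and the proof of Proposition~\ref{prop:pitman}}
\label{SS:prelim}

Let $\eps'$ be a copy of $\eps$ that has the same residuals and is conditionally independent of $\eps$ given $\A$. Put $T'=T(\eps')$. Write $|y|_1=\sum_i|y_i|$.

\begin{lem}
\label{lem:structure}
\begin{enumerate}
\item[{\rm(i)}] On the set of $y\geq0$ with at most one zero coordinate, $T(y)$ is defined and continuous, and $|XT(y)|_1\leq2|y|_1+2d$.
\item[{\rm(ii)}] With $\mu=E(\eps\mid\A)$, we have $XT=\eps-\mu$ and $E(T\mid\A)=0$. Given $\A$, the density of $T$ is proportional to $e^{-s^\top t}1\{Xt\geq-\mu\}$.
\item[{\rm(iii)}] Given $\eps$, the vector $T-T'$ has density $\pi_\eps$, and $X(T-T')=\eps-\eps'$.
\item[{\rm(iv)}] If $S$ is equivariant and $S(\eps)$ is integrable, then $T=S(\eps)-E\{S(\eps)\mid\A\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For such $y$, the convex set $K=\{\vartheta:X\vartheta\leq y\}$ contains a half-ball centered at zero. On $K$, the density $\pi_y$ is proportional to $e^{-|y-X\vartheta|_1}$. So $T(y)$ exists, and it is continuous by dominated convergence. Since $K/2\subseteq K$,
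\[ \int_Ke^{s^\top\vartheta/2}\,d\vartheta=2^d\int_{K/2}e^{s^\top\vartheta}\,d\vartheta\leq2^d\int_Ke^{s^\top\vartheta}\,d\vartheta. \]
Thus $\int e^{-s^\top\vartheta/2}\pi_y(\vartheta)\,d\vartheta\leq2^d$, and Jensen's inequality gives $-s^\top T(y)\leq2d$. As $T(y)\in K$, we get $|y-XT(y)|_1=|y|_1-s^\top T(y)\leq|y|_1+2d$. This proves (i).

Write $\eps=e+XB$, where $e$ is the residual vector and $B=(X^\top X)^{-1}X^\top\eps$. Given $e$, the density of $B$ is proportional to $\exp(-s^\top b)\,1\{e+Xb\geq0\}$. The substitution $\vartheta=B-b$ turns this into $\pi_\eps$. Hence $T=B-E(B\mid\A)$, and (ii) and (iii) follow. For (iv), equivariance gives $S(\eps)=B+S(e)$, and $S(e)$ is $\A$-measurable.
\end{proof}

\begin{lem}
\label{lem:local}
For $0<r<R$ and any estimator $S$, possibly randomized,
\[ \sup_{\|\theta\|\leq R}E_\theta\|S-D\theta\|^2\geq\Bigl(1-\frac rR\Bigr)^d\Bigl\{\tr(D\Gamma D^\top)-\frac{4\|D\|^2E\|T\|^4}{r^2}\Bigr\}, \]
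where $\|D\|$ is the operator norm.
\end{lem}

\begin{proof}
By convexity we may assume that $S$ is non-randomized. The data are equivalent to the residuals together with $a=\theta+T$. Let $k$ be the conditional density of $T$ given $\A$, and let $v_R$ be the volume of the ball of radius $R$. The average risk over this ball is
\[ v_R^{-1}\,E\iint\|S-Da+Dt\|^2\,1\{\|a-t\|\leq R\}\,k(t)\,dt\,da, \]
where $S$ depends on $a$ and the residuals but not on $t$. Restrict the integral to $\|a\|\leq R-r$ and $\|t\|\leq r$. For any measure $\nu$ of mass at most one and any vector $c$,
\[ \int\|c+Dt\|^2\,\nu(dt)\geq\tfrac12\iint\|D(t-t')\|^2\,\nu(dt)\,\nu(dt'). \]
With $N=\max(\|T\|,\|T'\|)$, the average risk is therefore at least
\[ (1-r/R)^d\cdot\tfrac12E\bigl[\|D(T-T')\|^2\,1\{N\leq r\}\bigr]. \]
Without the indicator, the second factor is $\tr(D\Gamma D^\top)$. The indicator removes at most $2\|D\|^2E(N^4)/r^2\leq4\|D\|^2E\|T\|^4/r^2$.
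\end{proof}

By Lemma~\ref{lem:structure}(i) and (ii), $T$ has a density and moments of all orders, so $\Gamma$ is finite and positive definite. Part (iv) gives the claim about equivariant estimators. The estimator $DT(Y)$ has constant risk $\tr(D\Gamma D^\top)$. Letting $R\to\infty$ and then $r\to\infty$ in Lemma~\ref{lem:local} shows that it is minimax. This proves Proposition~\ref{prop:pitman}.

\subsection{Proof of Proposition~\ref{prop:score}}
\label{SS:score}

Let $\eps^{(i)}$ be $\eps$ with its $i$th coordinate replaced by zero, and set $m_i=E\,T(\eps^{(i)})$. We show that
\begin{equation}
\label{eq:twosteps}
-\sum_im_ix_i^\top=I_d \qquad\text{and}\qquad m_i=-E(T\eta_i).
\end{equation}

For the first identity, let $a\geq0$ be an $n$-vector and let $t>0$. By lack of memory, $\eps+ta$ is distributed as $\eps$ conditioned on $\eps\geq ta$. Since $ET=0$,
\[ E\,T(\eps+ta)=-e^{t|a|_1}E\bigl[T\,1\{\eps_i<ta_i\text{ for some }i\}\bigr]. \]
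By the growth bound in Lemma~\ref{lem:structure}(i), the events on which two or more indices satisfy $\eps_i<ta_i$ contribute $O(t^2)$ as $t\downarrow0$. By continuity and dominated convergence, $E[T\,1\{\eps_i<ta_i\}]=ta_im_i+o(t)$. Therefore
\[ E\,T(\eps+ta)=-t\sum_ia_im_i+o(t). \]
Given $u\in\RR^d$, let $a^+$ and $a^-$ be the positive and negative parts of $Xu$. Equivariance gives $T(\eps+ta^+)-T(\eps+ta^-)=tu$. Take expectations, divide by $t$, and let $t\downarrow0$ to get $u=-\sum_i(x_i^\top u)m_i$.

For the second identity, \eqref{eq:post} shows that $\pi_{\eps^{(i)}}$ is $\pi_\eps$ conditioned on $x_i^\top\vartheta\leq0$. Represent $\vartheta$ as $T-T'$, using Lemma~\ref{lem:structure}(iii). The conditioning event becomes $\eps_i'\geq\eps_i$, whose probability given $\eps$ is $G_i(\eps_i)$. Hence
\begin{equation}
\label{eq:truncate}
T(\eps^{(i)})=T-E\Bigl[T'\,\frac{1\{\eps_i\leq\eps_i'\}}{G_i(\eps_i)}\Bigm|\eps\Bigr].
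\end{equation}
Given $\eps'$, the variable $G_i(\eps_i)$ is uniform on $(0,1)$, so
\[ E\Bigl[\frac{1\{\eps_i\leq\eps_i'\}}{G_i(\eps_i)}\Bigm|\eps'\Bigr]=\int_{G_i(\eps_i')}^1\frac{dv}{v}=-\log G_i(\eps_i'). \]
The pair $(T',-\log G_i(\eps_i'))$ has the distribution of $(T,\eta_i)$. Taking expectations in \eqref{eq:truncate} gives $m_i=-E(T\eta_i)$. Fubini's theorem applies because $E(\|T\|\eta_i)<\infty$. This proves \eqref{eq:twosteps} and the proposition.

\subsection{Proof of Theorem~\ref{thm:bound} and Corollary~\ref{cor:ls}}
\label{SS:thm1}

\emph{The inequalities.} Put $W=\Gamma^{-1/2}T$ and $v_i=E\{W(\eta_i-1)\}$. Since $EW=0$, Proposition~\ref{prop:score} gives
\begin{equation}
\label{eq:rep}
\Gamma^{-1/2}=\sum_iv_ix_i^\top.
\end{equation}
The coordinates of $W$ are orthonormal in $L^2$ and $\eta_i$ has variance one. By Bessel's inequality, $\|v_i\|\leq1$, with equality only if $\eta_i-1=v_i^\top W$ almost surely. The triangle inequality for the trace norm now gives
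\[ \|\Gamma^{-1/2}U\|_{(1)}\leq\sum_i\|v_i\|\,\|U^\top x_i\|\leq\J_n(U), \]
which is \eqref{eq:main}.

For any matrices $B$, $C$ and any $r>0$, we have $\sum_j\sigma_j(BC)^r\leq\sum_j\sigma_j(B)^r\sigma_j(C)^r$, with singular values in decreasing order \citep[Theorem~3.3.14]{hj1991}. Take $r=2/3$ and apply H\"older's inequality with exponents $3$ and $3/2$ to get
\begin{equation}
\label{eq:holder}
\|DU\|_{(2/3)}^2\leq\|D\Gamma^{1/2}\|_{(2)}^2\,\|\Gamma^{-1/2}U\|_{(1)}^2=\tr(D\Gamma D^\top)\,\|\Gamma^{-1/2}U\|_{(1)}^2.
\end{equation}
Together with \eqref{eq:main} and Proposition~\ref{prop:pitman}, this proves \eqref{eq:minimax}.

For the corollary, let $V$ have columns $v_i$, so that $\Gamma^{-1/2}=VX$. As $X(X^\top X)^{-1}X^\top$ is an orthogonal projection,
\[ \tr\{(X^\top X)^{-1}\Gamma^{-1}\}=\tr\{VX(X^\top X)^{-1}X^\top V^\top\}\leq\sum_i\|v_i\|^2\leq n. \]
Suppose that there are $d$ distinct rows, forming a matrix $F$, and let $N$ be the diagonal matrix of their multiplicities. Then $X^\top X=F^\top NF$ and $\Gamma^{-1}=F^\top N^2F$, so the trace is $\tr N=n$.

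\medskip
\emph{The case of equality.} Replacing $x_i$ by $U^\top x_i$ and $\theta$ by $U^{-1}\theta$ replaces $\Gamma^{-1}$ by $U^\top\Gamma^{-1}U$, so we may take $U=I_d$. Merging changes neither side of \eqref{eq:main}, so we may also assume that no row is a positive multiple of another. We must show that equality holds exactly when $n=d$ and the rows are orthogonal.

If $n=d$, put $Q=(XX^\top)^{1/2}$. Then $\tr\Gamma^{-1/2}=\sum_iQ_{ii}$, while $\|x_i\|$ is the norm of the $i$th column of $Q$. Equality holds if and only if $Q$ is diagonal, that is, the rows are orthogonal. It remains to show that equality forces $n=d$.

Suppose that equality holds. Then $\|v_i\|=1$ for every $i$, so $\eta_i-1$ is almost surely a non-zero linear function of $T$ with non-random coefficients. By Lemma~\ref{lem:structure}(ii), given $\A$, the vector $T$ has a positive density on the full-dimensional polyhedron
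\[ \mathcal P=\{t:x_i^\top t\geq-\mu_i\text{ for all }i\}, \]
and $\eta_i$ is a non-decreasing function of $x_i^\top T$. The linear function must therefore be a positive multiple of $x_i^\top T$. So there are constants $\tau_i>0$ with
\begin{equation}
\label{eq:linear}
x_i^\top T=\tau_i(\eta_i-1), \qquad i=1,\ldots,n.
\end{equation}
Since $\eta_i\sim\expo(1)$ given $\A$, the infimum of $x_i^\top t$ over $\mathcal P$ is $-\tau_i$. Hence $\mu_i\geq\tau_i$, and almost surely $\mathcal P$ equals the non-random polyhedron $\{t:x_i^\top t\geq-\tau_i\text{ for all }i\}$.

Let $\mathcal F$ be the set of $i$ such that $x_i$ is the inward normal of a facet of this polyhedron. Each facet must be defined by an inequality in both descriptions of $\mathcal P$, and only one row has its direction. Thus $\mu_i=\tau_i$ for $i\in\mathcal F$, which means that
\[ \eps_i=x_i^\top T+\tau_i, \qquad i\in\mathcal F. \]
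The $\eps_i$ are independent and non-degenerate, so the $x_i$ with $i\in\mathcal F$ are linearly independent. They also span $\RR^d$, because $\mathcal P$ contains no line. Thus $|\mathcal F|=d$.

If some $k\notin\mathcal F$ existed, we could write $x_k=\tau_k\sum_{i\in\mathcal F}c_ix_i$. Then \eqref{eq:linear} would give $\eta_k-1=\sum_{i\in\mathcal F}c_i(\eps_i-\tau_i)$. Comparing second and third cumulants yields $\sum c_i^2=\sum c_i^3=1$, so one $c_i$ is one and the others vanish. Then $x_k$ is a positive multiple of another row, which was excluded. Hence $n=d$.

\subsection{Proof of Theorem~\ref{thm:equiv}}
\label{SS:thm2}

Let $U=(dM_\star)^{-1/2}$, $\tilde f=Uf$, and $C=U^{-1}\Gamma(\xi)U^{-1}$. The eigenvalues of $C$ are the $\gamma_j$, and $\|\tilde f(z)\|\leq1$ by \eqref{eq:kw}. Theorem~\ref{thm:bound} gives
\[ \sum_j\gamma_j^{-1/2}=\|\Gamma(\xi)^{-1/2}U\|_{(1)}\leq\sum_jw_j\|\tilde f(z_j)\|\leq1. \]
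Equality holds throughout if and only if the vectors $\tilde f(z_j)$ form an orthonormal basis. This says that there are $d$ support points and $d^{-1}\sum_jf(z_j)f(z_j)^\top=M_\star$, that is, the support is a D-basis. In that case $C=\sum_jw_j^{-2}\tilde f(z_j)\tilde f(z_j)^\top$, so $\gamma_j=w_j^{-2}$.

By \eqref{eq:budget}, the arithmetic--geometric mean inequality, and Jensen's inequality,
\[ d^d\det M_\star\det\Gamma(\xi)=\prod_j\gamma_j\geq d^{2d}, \qquad d\tr\{M_\star\Gamma(\xi)\}=\sum_j\gamma_j\geq d^3. \]
In either one, equality holds if and only if every $\gamma_j$ equals $d^2$. By the first paragraph, this is equivalent to (d). So (a), (c), and (d) are equivalent.

Finally, $\tr\{M_\star\Gamma(\xi)\}$ is the average of $f^\top\Gamma(\xi)f$ under a classical D-optimal design. This gives the bound on the maximum and shows that (b) implies (c). Under (d) we have $C=d^2I_d$, so $f(z)^\top\Gamma(\xi)f(z)=d^2\|\tilde f(z)\|^2\leq d^2$, which gives (b).

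\subsection{Proof of Theorem~\ref{thm:general}}
\label{SS:thm3}

\emph{Part (a).} We first bound the risk in an auxiliary exponential experiment, and then use that experiment to simulate the given one.

Fix $\delta>0$. Write $h=n(\theta-\theta_0)$, $f_i=f(z_i)$, and $a_i=f_i^\top h/n$. The auxiliary experiment has observations
\[ A_i=a_i+E_i/\lambda, \qquad A_i'=-a_i+E_i'/\lambda', \qquad B_j=\delta h_j+E_j'', \]
for $i\leq n$ and $j\leq d$, with independent $\expo(1)$ errors. If $\lambda'=0$, set $A_i'=\infty$. This is model \eqref{eq:model} with parameter $h$ and rows $\lambda f_i/n$, $-\lambda'f_i/n$, and $\delta e_j$, where the $e_j$ are the coordinate vectors. Let $T$ and $\Gamma$ refer to it.

Suppose that $\lambda'>0$ and $f_i\neq0$. Then $A_i+A_i'$ is $\A$-measurable, so given $\A$ the error $E_i'$ is a decreasing function of $E_i$. The variables \eqref{eq:eta} for these two rows are therefore $\eta_i=-\log Q_i$ and $\eta_i'=-\log(1-Q_i)$, with $Q_i$ uniform on $(0,1)$. Their covariance is $1-\pi^2/6$, so $\lambda\eta_i-\lambda'\eta_i'$ has variance $\kappa^2$. If $\lambda'=0$, then $\lambda\eta_i$ has variance $\kappa^2$. Grouping the terms of \eqref{eq:rep} in pairs before applying Bessel's inequality gives
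\[ \|\Gamma^{-1/2}U\|_{(1)}\leq\kappa\J_{\xi_n}(U)+\delta c_U, \qquad c_U=\sum_j\|U^\top e_j\|. \]
Lemma~\ref{lem:structure}(iv), applied to the estimator $(B_j/\delta)_{j\leq d}$, shows that $E\|T\|^4\leq c_d\delta^{-4}$, where $c_d$ depends only on $d$. By \eqref{eq:holder} and Lemma~\ref{lem:local}, the auxiliary minimax risk for $Dh$ over $\|h\|\leq R$ is at least
\begin{equation}
\label{eq:aux}
\Bigl(1-\frac rR\Bigr)^d\Bigl[\frac{\|DU\|_{(2/3)}^2}{\{\kappa\J_{\xi_n}(U)+\delta c_U\}^2}-\frac{4c_d\|D\|^2}{\delta^4r^2}\Bigr].
\end{equation}

Now fix $R$. All order terms below are uniform in $i$ and in $\|h\|\leq R$. The variable $Y_i-g(z_i,\theta_0)$ has density $p(\cdot-\tilde a_i)$, where $\tilde a_i=a_i+o(1/n)$. Choose $c_n=c/n$ with $c$ so large that $|a_i|$ and $|\tilde a_i|$ are less than $c_n$ for large $n$. Let $I_n=[c_n,\omega-c_n]$, read as $[c_n,\infty)$ if $\omega=\infty$. From the auxiliary data, construct
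\[ \tilde Y_i=\begin{cases}
A_i & \text{if } A_i<c_n,\\
\omega-A_i' & \text{if } A_i\geq c_n \text{ and } A_i'<c_n,\\
\text{an independent draw from $p$ conditioned on $I_n$} & \text{otherwise.}
\end{cases} \]
Let $q_i$ be the density of $\tilde Y_i$. We split the squared Hellinger distance between $q_i$ and $p(\cdot-\tilde a_i)$ into three parts.

To the left of $I_n$, the two densities equal $\lambda+o(1)$ on $[a_i,c_n)$ and $[\tilde a_i,c_n)$, respectively, and vanish elsewhere. This part is $o(1/n)$. If $\omega<\infty$, then to the right of $I_n$ they equal $\lambda'+o(1)$ up to $\omega+a_i$ and $\omega+\tilde a_i$, respectively, and vanish beyond. This part is also $o(1/n)$. On $I_n$ we have $q_i=\{1+O(1/n)\}p$, and
\[ \int_{I_n}\{p^{1/2}(y-\tilde a_i)-p^{1/2}(y)\}^2\,dy\leq\tilde a_i^2\int_0^\omega\{(p^{1/2})'\}^2=O(n^{-2}). \]
Summing over $i$ shows that the joint distributions of $(\tilde Y_i)$ and $(Y_i-g(z_i,\theta_0))$ are at Hellinger distance $o(1)$, and hence at total variation distance $o(1)$.

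Given any estimator $S$, project $n(S-D\theta_0)$ onto the convex set $\{Dh:\|h\|\leq R\}$. This does not increase the loss, and it bounds the loss by $4\|D\|^2R^2$. Applying the projected estimator to the simulated data changes its risk by $o(1)$. So \eqref{eq:aux}, less $o(1)$, bounds the normalized minimax risk in the original model. Let $n\to\infty$, $R\to\infty$, $r\to\infty$, and $\delta\to0$, in that order.

\medskip
\emph{Part (b).} Let $L_j$ and $H_j$ be the smallest and largest responses at $z_j$, and write $g_j=g(z_j,\theta)$. Then $\lambda n_j(L_j-g_j)$ converges in distribution to $\expo(1)$. Its square is uniformly integrable. To see this, choose $t_0>0$ such that $P(\eps_1>t)\leq e^{-\lambda t/2}$ for $t\leq t_0$. Then $P(L_j-g_j>t)$ is at most $e^{-n_j\lambda t/2}$ for $t\leq t_0$, and at most $e^{-(n_j-1)\lambda t_0/2}P(\eps_1>t)$ for $t>t_0$.

If $\lambda'>0$, the same conclusions hold for $\lambda'n_j(\omega+g_j-H_j)$, and the two extremes are asymptotically independent. Put
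\[ \hat g_j=\frac{\lambda^2\{L_j-(\lambda n_j)^{-1}\}+\lambda'^2\{H_j-\omega+(\lambda'n_j)^{-1}\}}{\lambda^2+\lambda'^2}, \]
omitting the second term if $\lambda'=0$. The variables $n(\hat g_j-g_j)$ are independent, with distributions free of $\theta$. Their means tend to zero and their variances tend to $w_j^{-2}/(\lambda^2+\lambda'^2)$.

Let $F$ have rows $f(z_j)^\top$, and set $S_n=\theta_0+F^{-1}(\hat g_j-g(z_j,\theta_0))_{j\leq d}$. Then $S_n-\theta=F^{-1}(\hat g_j-g_j)_{j\leq d}+o(1/n)$, with a non-random remainder. If $g$ is linear, the remainder vanishes and $\theta_0$ cancels. Since $\Gamma(\xi)=F^{-1}\mathrm{diag}(w_j^{-2})F^{-\top}$, the claim follows.

\section{Remaining proofs}

\subsection{Proof of Proposition~\ref{prop:garza}}
\label{SS:garza}

The matrix $\Gamma(\xi)$ corresponds to one observation at each $z_j$, with an $\expo(w_j)$ error. Half the difference of the two outer observations is an equivariant estimator of the slope, so $\Gamma_{22}(\xi)\leq25/8$.

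For the intercept, let $Z$ be the average of the two outer errors and $V$ the central error. Their joint density is $\frac{16}{125}ze^{-4z/5-v/5}$ for $z,v>0$. The difference $\Delta=Z-V$ is observable, so $Z-E(Z\mid\Delta)$ is the error of an equivariant estimator. Given $\Delta=t<0$, the density of $Z$ is proportional to $ze^{-z}$, with variance $2$. Given $\Delta=t>0$, the density of $V$ is proportional to $(v+t)e^{-v}$, with variance $2-t^2/(1+t)^2$. The density of $\Delta$ at $t>0$ is $\frac{16}{125}(1+t)e^{-4t/5}$. Hence
\[ \Gamma_{11}(\xi)\leq2-\frac{16}{125}\int_0^\infty\frac{t^2e^{-4t/5}}{1+t}\,dt\leq2-\frac12\cdot\frac1{1+15/4}=\frac{36}{19}, \]
by Jensen's inequality for the gamma distribution with shape $3$ and rate $4/5$.

Now let $\xi'$ have weights $w$ and $1-w$ at $a<b$, and put $c=b/(b-a)$. Then
\[ \Gamma_{22}(\xi')=\frac{w^{-2}+(1-w)^{-2}}{(b-a)^2}\geq\frac8{(b-a)^2}, \qquad \Gamma_{11}(\xi')=\frac{c^2}{w^2}+\frac{(1-c)^2}{(1-w)^2}. \]
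If $\Gamma_{22}(\xi')\leq25/8$, then $b-a\geq8/5$, and so $3/8\leq c\leq5/8$. By H\"older's inequality and concavity,
\[ \Gamma_{11}(\xi')\geq\{c^{2/3}+(1-c)^{2/3}\}^3\geq\frac{(3^{2/3}+5^{2/3})^3}{64}>\frac{125}{64}>\frac{36}{19}. \]
So $\xi'$ is worse than $\xi$ for at least one of the two coefficients.

\subsection{Proof of Proposition~\ref{prop:seq}}
\label{SS:seq}

An observation of weight $w$ means one with an $\expo(w)$ error. Rational weights are realized by taking the minimum of $Nw$ runs for a suitable integer $N$. This multiplies the total weight by $N$ and the risk by $N^{-2}$.

First consider two coordinates. Choose small rational numbers $b,\nu>0$ such that $\rho=(1+b^2)^{1/2}$ is rational. In the first stage, put weight $1$ on each coordinate vector and weight $\nu\rho$ on $(1,b)^\top/\rho$. This gives observations
\[ \theta_1+Z_1, \qquad \theta_2+Z_2, \qquad \theta_1+b\theta_2+V, \]
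where $Z_1,Z_2\sim\expo(1)$ and $V\sim\expo(\nu)$. The event $C=\{V<Z_1+bZ_2\}$ is observable. Off $C$, use the first two observations, with loss
\[ \ell_0=(Z_1-1)^2+(Z_2-1)^2. \]
On $C$, add weight $b$ at the second coordinate vector, with error $Z_2'$, and let $Z=\min(Z_2,Z_2')$. Estimate $\theta_2$ by $\theta_2+Z-1$, and estimate $\theta_1+b\theta_2$ by the third observation minus one. The loss is then
\[ \ell_1=\{V-1-b(Z-1)\}^2+(Z-1)^2. \]

As $\nu\to0$ with $b$ fixed,
\[ P(C)/\nu\to1+b, \qquad E(\ell_01_C)/\nu\to E\{(Z_1+bZ_2)\ell_0\}=4(1+b). \]
On $C$, the sub-probability density of $(V,Z_2)$ at $(v,z)$ is at most
\[ \nu e^{-z}\min(1,e^{bz-v})\leq\nu e^{-v}e^{-(1-b)z}-\nu e^{-z}(bz-v)_+. \]
We integrate $\ell_1$ against this bound and the distribution of $Z_2'$. The first term is $\nu/(1-b)$ times a density under which $V$ and $Z$ are independent $\expo(1)$ variables, so it contributes $\nu(2+b^2)/(1-b)$. In the second term, substitute $v=bt$. As $b\to0$ we have $Z_2'\to\infty$ in probability, so its contribution, divided by $-\nu b^2$, tends to
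\[ \int_0^\infty\!\!\int_0^z(z-t)\,e^{-z}\{1+(z-1)^2\}\,dt\,dz=8. \]
The risk $r=2-E(\ell_01_C)+E(\ell_11_C)$ and the expected total weight $m=2+\nu\rho+bP(C)$ therefore satisfy
\begin{align*}
r&\leq2-\nu\{2+2b+5b^2+o(b^2)\}+o(\nu),\\
m&=2+\nu\{1+b+\tfrac32b^2+o(b^2)\}+o(\nu).
\end{align*}
Hence $m^2r\leq8-8\nu\{b^2+o(b^2)\}+o(\nu)$. Fix $b$, and then $\nu$, so that $m^2r<8$. Choose a rational $m'>m$ with $m'^2r<8$.

Now take $d=2k$ and run this procedure on each of $k$ disjoint pairs of coordinates. If the second stage would bring the total weight above $km'$, cancel it and use the estimator with loss $\ell_0$ in every pair. By the law of large numbers, the probability of cancellation tends to zero as $k\to\infty$. By the Cauchy--Schwarz inequality, the total risk is at most $k\{r+o(1)\}$, and it does not depend on $\theta$. For large $k$ this is less than $8k/m'^2=d^3/(km')^2$. Taking $n=Nkm'$ proves the claim, and $N$ can be replaced by any of its multiples.

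\end{document}
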